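\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmMain}{Theorem \ref{TMain}}
\newtheorem*{thmPrimes}{Theorem \ref{TPrimes}}
\newtheorem*{thmSharp}{Theorem \ref{TSharp}}
\newtheorem*{thmUnstable}{Theorem \ref{TUnstable}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\ul}{\underline}
\newcommand{\uS}{\tilde\Sigma}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Diagonal Arrangements and Moment-Angle Complexes]{Diagonal Arrangements and Unstable Splittings of Moment-Angle Complexes}
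\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a moment-angle complex $(D^2,S^1)^K$ is a co-$H$-space if and only if, for each non-face $I$, a natural map from the complement of a diagonal arrangement to $|K_I|$ has a stable right inverse. The coherent homotopy Golod condition of Beben and Grbi\'c thus becomes necessary as well as sufficient once it is stabilised, and we prove that it is not necessary otherwise. If $\dim K<2p$, then $(D^2,S^1)^K$ is a co-$H$-space at the prime $p$ exactly when $K$ is Golod over every $\Z/p^r$. This range is best possible for $p=2,3$, and is within one of best possible for every prime.
\end{abstract}

\maketitle

\section{Introduction}

A simplicial complex $K$ on vertex set $[n]=\{1,\ldots,n\}$ gives rise to a space, the \emph{moment-angle complex} $\mc Z_K=(D^2,S^1)^K$, and to a \emph{Stanley-Reisner ring} $R[K]$ over each commutative ring $R$. The two are tied together by isomorphisms
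$$
H^*(\mc Z_K;R)\cong \mathrm{Tor}_{R[v_1,\ldots,v_n]}(R[K],R)\cong\bigoplus_{I\subseteq[n]}\tilde H^{*-|I|-1}(K_I;R).
$$
Here $K_I$ is the full subcomplex on $I$, and products on the right come from the inclusions $\iota_{I,J}\colon|K_{I\cup J}|\to|K_I*K_J|$ for disjoint non-empty $I,J$ (see~\cite{BP}). We call $K$ \emph{Golod over} $R$ if, in positive degrees, all products vanish and every Massey product that is defined contains only zero. This is the case when $\mc Z_K$ is a co-$H$-space, and then the splitting of Bahri, Bendersky, Cohen and Gitler~\cite{BBCG} desuspends to $\mc Z_K\simeq\bigvee_{I\neq\emptyset}\Sigma^{|I|+1}|K_I|$~\cite{IK}. Beben and Grbi\'c~\cite{BG} set out to find how much of the following statement is true.

\begin{conjecture}\label{CGolod}
$\mc Z_K$ is a co-$H$-space exactly when $K$ is Golod over $\Z$ and over all fields.
\end{conjecture}

Their main theorem says that $\mc Z_K$ is a co-$H$-space if $K$ is \emph{coherently homotopy Golod}, meaning that the maps $\Sigma\iota_{I,J}$ have a coherent system of nullhomotopies. They draw the same conclusion from a \emph{weakly coherent} condition, and ask whether the two conditions agree. They also prove the conjecture at all sufficiently large primes, without a bound, and in~\cite{BG2} they give a necessary and sufficient condition for $\frac n3$-neighbourly complexes.

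Iriye and Yano~\cite{IY} disproved the conjecture using the Hopf map. Iriye and Kishimoto~\cite{IK} showed that $\mc Z_K$ is a co-$H$-space if and only if the attaching maps of its own fat wedge filtration are trivial, and that triviality of the corresponding filtration of $(D^1,S^0)^K$ is sufficient. They proved that Golodness over all rings suffices when $\dim K\leq2$, while Golodness over all fields does not~\cite{IK2}, and they treated triangulated $3$-manifolds in~\cite{IK3}. Further families are found in~\cite{GPTW,AB}. For rationally Golod complexes, Stanton~\cite{Stanton} obtains a wedge of spheres after inverting an explicit set of primes, which includes all torsion primes.

We give a necessary and sufficient condition that applies to every $K$, involves only stable homotopy theory, and makes no reference to $\mc Z_K$. Let
$$
\mc M_K=\{y\in\R^n\mid \{i\mid y_i=t\}\in K\text{ for every }t\in\R\}.
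$$
This is the space of $n$ particles on a line which may collide only along faces of $K$, or equivalently the complement of the \emph{diagonal arrangement} of $K$. When $K$ is not a simplex, a map $\lambda_K\colon\mc M_K\to|K|$ is obtained by sweeping the line from the left until the particles met stop forming a face, and weighting each of them by its distance from the stopping point. We say that a map is \emph{stably split} if some suspension of it has a right homotopy inverse.

\begin{thmMain}
The following are equivalent:
\begin{itemize}
\item[(a)] $\mc Z_K$ is a co-$H$-space;
\item[(b)] $\lambda_{K_I}\colon\mc M_{K_I}\to|K_I|$ is stably split for every non-face $I$;
\item[(c)] $K$ is stably coherently homotopy Golod;
\item[(d)] $K$ is weakly coherently homotopy Golod;
\item[(e)] $(C\ul X,\ul X)^K$ is a co-$H$-space for some choice of spheres $X_i$ of positive dimensions;
\item[(f)] $(C\ul X,\ul X)^K\simeq\bigvee_{I\notin K}\Sigma|K_I|\wedge\bigwedge_{i\in I}X_i$ whenever the $X_i$ are suspensions of $CW$-complexes.
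\end{itemize}
Moreover, (a) and (b) remain equivalent after localisation at any prime.
\end{thmMain}

Condition (c) is the hypothesis of the main theorem of~\cite{BG} with any number of further suspensions allowed (Definition~\ref{DCoherent}). The implication (d)$\Rightarrow$(a) is from~\cite{BG}, and we give a new proof of it. The extra suspensions in (c) cannot be dropped, nor bounded independently of $K$.

\begin{thmUnstable}
For every $s\geq0$ there is a complex $K$ such that $\mc Z_K$ is a co-$H$-space, but some $\Sigma^{s+1}\iota_{I,J}$ is essential. In particular, a weakly coherently homotopy Golod complex need not be coherently homotopy Golod.
\end{thmUnstable}

This answers part (3) of the closing question of~\cite{BG}. Golodness turns out to be the homological form of condition (b), and comparing the two gives an explicit range for Conjecture~\ref{CGolod}. The range does not depend on the number of vertices, and torsion is allowed.

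\begin{thmPrimes}
Let $p$ be a prime with $\dim K<2p$. Then $\mc Z_K$ is a co-$H$-space at $p$ if and only if $K$ is Golod over $\Z/p^r$ for all $r\geq1$.
\end{thmPrimes}

In particular, if $\dim K\leq3$, then $\mc Z_K$ is a co-$H$-space if and only if $K$ is Golod over all rings.

\begin{thmSharp}
Let $d=2p$ if $p\in\{2,3\}$, and $d=2p+1$ for any other prime $p$. There is a $d$-dimensional complex $K$, Golod over all rings, such that $\mc Z_K$ is not a co-$H$-space at $p$.
\end{thmSharp}

Taking cones gives examples in all higher dimensions. The only case that we leave undecided is $\dim K=2p$ with $p\geq5$.

As in~\cite{BG}, we start from Ganea's theorem~\cite{Ganea} that $Y$ is a co-$H$-space if and only if $ev\colon\Sigma\Omega Y\to Y$ has a right homotopy inverse. We show that, as maps to the top summand of $\mc Z_K$, the maps $ev$ and $\lambda_K$ stably factor through one another. One direction uses scanning, as in~\cite{Segal,Dob,BG}. The other evaluates the coordinates of a loop at different times and applies a Pontryagin-Thom collapse. The space $\mc M_K$ is not new to the subject. Peeva, Reiner and Welker~\cite{PRW} expressed its cohomology through $\mathrm{Tor}$ over the Stanley-Reisner ring, Dobrinskaya~\cite{Dob} used it in models for loop spaces of polyhedral products, and Tril~\cite{Tril} proved that $(D^1,S^0)^K\simeq\Sigma\mc M_K$ when any two non-faces meet.

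All simplicial complexes are finite and have no ghost vertices. From now on $\Sigma$ is the reduced suspension, and $\uS Y$ is the unreduced suspension, a quotient of $Y\times[0,\infty]$ based at the end $\infty$. We write $Y^\infty$ for a one-point compactification and $Y_+$ for $Y$ with a disjoint basepoint.

\section{Cofibrations and Splittings}

Give $[0,\infty]$ the basepoint $\infty$. For a based $CW$-complex $X$ put $CX=X\wedge[0,\infty]$, which contains $X=X\wedge\{0,\infty\}$. The polyhedral product $Z=(C\ul X,\ul X)^K$ consists of the points of $\prod_iCX_i$ whose coordinates outside $X_i$ are indexed by a face of $K$. It is $\mc Z_K$ when all $X_i=S^1$, and we call it $W$ when all $X_i=S^0$. If the $X_i$ are connected, then $Z$ is simply connected. Indeed, we may assume that each $X_i$ has one $0$-cell, and then the $1$-skeleton of $Z$ lies in the contractible subspace $\bigvee_iCX_i$.

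Let $O=[0,\infty)^n$. For $a\in O$ write $|a|=\sum_ia_i$ and $\supp a=\{i\mid a_i>0\}$. For a complex $L$ on $[n]$ put
$$
A_L=\{a\in O\mid\supp a\in L\}^\infty\subseteq O^\infty,
$$
and identify $\uS|L|$ with $A_L$ by $(z,r)\mapsto rz$. Let $\hat X^I=\bigwedge_{i\in I}X_i$ and $\hat X=\hat X^{[n]}$. The quotient map $\prod_iCX_i\to\hat X\wedge O^\infty$ restricts to a map
$$
q\colon Z\longrightarrow\hat X\wedge A_K.
$$
The polyhedral product $Z_I$ of $K_I$ is a retract of $Z$, and projecting to it first gives maps $q_I\colon Z\to\hat X^I\wedge A_{K_I}$. By~\cite{BBCG}, the sum of the $\Sigma q_I$ is a homotopy equivalence
\begin{equation}\label{EBBCG}
\Sigma Z\simeq\bigvee_{I\notin K}\Sigma\hat X^I\wedge A_{K_I}.
\end{equation}
We have omitted the summands indexed by faces, as they are contractible.

\begin{lemma}\label{LTriangular}
Take a map $g_I\colon B_I\to Z_I$ for each non-face $I$, and let $g\colon\bigvee_IB_I\to Z$ be their sum. If every $q_Ig_I$ is a homology isomorphism, or is injective on $\tilde H^*(-;R)$, then the same is true of $g$.
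\end{lemma}

\begin{proof}
The map $q_I$ is constant on $Z_J$ unless $I\subseteq J$. So with respect to~\eqref{EBBCG}, $g$ induces a triangular matrix whose diagonal entries are induced by the $q_Ig_I$.
\end{proof}

\begin{lemma}\label{LFreudenthal}
Suppose that $K$ is not a simplex and that $M$ is a non-empty space of the homotopy type of a finite complex. If $g\colon M\to|K|$ is stably split, then $\Sigma^{n-1}\uS g$ has a right homotopy inverse. The same holds after localisation at a prime.
\end{lemma}

\begin{proof}
The spaces $\Sigma^{n-1}\uS M$ and $\Sigma^{n-1}\uS|K|$ are $(n-1)$-connected, and the second has dimension at most $2n-2$. By the Freudenthal theorem, homotopy classes of maps from the second to either of them, or to their localisations, coincide with stable classes.
\end{proof}

\section{Configuration Spaces}

In this section $K$ is not a simplex, so $n\geq2$.

\subsection{The Leftmost Face}

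For $y\in\R^n$ put
$$
\beta(y)=\{i\mid y_i=\min y\},\qquad \rho(y)=\min_{\sigma\notin K}\max_{i\in\sigma}y_i.
$$
The set $\{i\mid y_i<\rho(y)\}$ is always a face of $K$. It is non-empty exactly on the open set
$$
\mc U_K=\{y\in\R^n\mid\beta(y)\in K\},
$$
which contains $\mc M_K$. Define $\lambda\colon\mc U_K\to|K|$ by letting $\lambda(y)$ have barycentric coordinates proportional to $\max\{0,\rho(y)-y_i\}$, and let $\lambda_K$ be its restriction to $\mc M_K$. The map $\lambda$ is invariant under positive scaling and under translation along the diagonal. If $z\in|K|\subseteq\R^n$, then every non-face has a vertex outside $\supp z$. Hence $\rho(-z)=0$, and
\begin{equation}\label{ESection}
\lambda(-z)=z.
\end{equation}

The support of $\lambda(y)$ is an \emph{initial segment} of $y$, that is, a set $\{i\mid y_i<t\}$. Any two initial segments of $y$ are nested. So two points of $|K|$ whose supports are initial segments of $y$ are joined by a line segment in $|K|$.

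As the complement of a subspace arrangement, $\mc M_K$ has the homotopy type of a finite complex. We fix any basepoint in it, and base $|K|$ at its image.

\begin{example}\label{EBoundary}
If $K$ is the boundary of a simplex, then $\mc M_K=\mc U_K$, and $\lambda_K$ has a section by~\eqref{ESection}. If $K$ is a $4$-cycle, then $\mc M_K$ has four convex components, so $\lambda_K$ is not stably split. Here $\mc Z_K$ is a sphere in the first case and $S^3\times S^3$ in the second.
\end{example}

\subsection{The Scanning Map}

\begin{proposition}\label{PScan}
For any based $CW$-complexes $X_i$ there is a map $\gamma_X\colon\hat X\wedge\uS\mc M_K\to Z$ with $q\gamma_X\simeq1\wedge\uS\lambda_K$.
\end{proposition}

\begin{proof}
We begin with $Z=W$. For $y\in\mc M_K$, let $\varepsilon(y)>0$ be the least diameter of a set $\{y_i\mid i\in\sigma\}$ with $\sigma\notin K$. Let $h(t)$ be $0$ for $t\leq0$, $t/(1-t)$ for $0\leq t<1$, and $\infty$ for $t\geq1$. For $t\in[0,\infty]$ put
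$$
\gamma(y,t)_i=h\Bigl(t-\frac{y_i-\min y}{\varepsilon(y)}\Bigr).
$$
The particles with $0<\gamma(y,t)_i<\infty$ lie in an open interval of length $\varepsilon(y)$, so they form a face. Also $\gamma(y,0)=0$, and $\gamma(y,\infty)$ is the basepoint. Thus $\gamma$ is a based map $\uS\mc M_K\to W$.

For $t\geq1$, $q\gamma(y,t)$ is the basepoint. For $0<t<1$, it is a vector with largest coordinate $h(t)$ whose support is a face and an initial segment of $y$. The linear homotopy from $q\gamma(y,t)$ to $h(t)\lambda(y)$ therefore stays in $A_K$. It is continuous at $t=0$ and $t=1$, because the norm stays between $h(t)$ and $nh(t)$. Reparametrising $t$ gives $q\gamma\simeq\uS\lambda_K$.

In general, define $\kappa\colon(\prod_iX_i)_+\wedge W\to Z$ by $\kappa(x,a)_i=x_i\wedge a_i$. Then $q\kappa=\pi\wedge q$, where $\pi\colon(\prod_iX_i)_+\to\hat X$ is the quotient map. The map $\Sigma\pi$ has a right homotopy inverse, and $\uS\mc M_K\simeq S^1\wedge\mc M_K$. So $\pi\wedge1_{\uS\mc M_K}$ has a right homotopy inverse $\nu$, and we take $\gamma_X=\kappa\circ(1\wedge\gamma)\circ\nu$.
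\end{proof}

\subsection{Coherent Nullhomotopies}

For $u\in\R^n$, let $K(u)=K_{I_1}*\cdots*K_{I_m}$, where $I_1,\ldots,I_m$ are the level sets of $i\mapsto u_i$. A set is a face of $K(u)$ when it meets every level set in a face of $K$. In particular, $K(0)=K\subseteq K(u)$, and $[n]\in K(u)$ if and only if $u\in\mc M_K$. Put
$$
E=\{u\in O\mid\min u=0\},\qquad T=\{u\in E\mid|u|=1\},\qquad O_s=\R^s\times O.
$$
Then $E$ is homeomorphic to $\R^n$ modulo the diagonal, so $E^\infty\cong S^{n-1}$ and $T\cong S^{n-2}$. We regard $\Sigma^sA_L$ as a subspace of $O_s^\infty$.

\begin{definition}\label{DCoherent}
A based map $\psi\colon B\to\Sigma^sA_K$ is \emph{coherently null} if there is a based map $\Psi\colon E^\infty\wedge B\to O_s^\infty$ such that
$$
\Psi(0,b)=\psi(b)\qquad\text{and}\qquad\Psi(u,b)\in\Sigma^sA_{K(u)}
$$
for all $u\in E$ and $b\in B$. A complex $K$ is \emph{stably coherently homotopy Golod} if for each non-face $I$ the identity of some $\Sigma^sA_{K_I}$ is coherently null.
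\end{definition}

Requiring $s=0$ gives the second definition of coherent homotopy Golodness in~\cite{BG}, the condition there being automatic for faces $I$.

\begin{lemma}\label{LCoherent}
\begin{itemize}
\item[(1)] Coherently null maps are closed under precomposition, suspension and based homotopy.
\item[(2)] If $\psi$ is coherently null and $[n]=I\sqcup J$ with $I,J$ non-empty, then $\Sigma^s\uS\iota_{I,J}\circ\psi$ is nullhomotopic.
\item[(3)] If $X_i=S^{\ell_i}$ with $\ell_i\geq0$, and $s=\sum_i\ell_i$, then $q\circ ev\colon\Sigma\Omega Z\to\Sigma^sA_K$ is coherently null.
\item[(4)] $\uS\lambda_K$ is coherently null.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Only homotopy needs comment. Given a homotopy $H_t$ from $\psi'$ to $\psi$, use $H_{|u|}(b)$ for $|u|\leq1$ and $\Psi(u-u/|u|,b)$ for $|u|\geq1$.

(2) Restrict $\Psi$ to the ray spanned by the indicator vector of $J$.

(3) Extend each loop $\omega=(\omega_1,\ldots,\omega_n)\colon[0,1]\to Z$ to $[0,\infty)$ by the basepoint, and put
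$$
\Psi(u,t\wedge\omega)=\omega_1(t+u_1)\wedge\cdots\wedge\omega_n(t+u_n).
$$
This is the basepoint if $\omega$ is constant or $\max u\geq1$. It is also the basepoint if $t\in\{0,1\}$, since some $u_i$ is zero. At $u=0$ it is $q(\omega(t))$. The factors indexed by one level set of $u$ are coordinates of a single point of $Z$, so the value lies in $\Sigma^sA_{K(u)}$.

(4) The domain of $\gamma\colon\uS\mc M_K\to W$ is homotopy equivalent to a reduced suspension, so $\gamma$ factors through $ev$ up to homotopy. Now apply (1), (3) and Proposition~\ref{PScan}.
\end{proof}

We next show that (4) is stably the universal example. Let $\mathring O_s=\R^s\times(0,\infty)^n$. Choose an open ball with closure in $\mathring O_s$, and let $c\colon O_s^\infty\to S^{s+n}$ collapse its complement. An expression $c(\alpha)\wedge\alpha'$ denotes the basepoint whenever $c(\alpha)$ does. It defines a continuous map provided that $\alpha$ is continuous, and that $\alpha'$ is defined and continuous on the open set where $\alpha\in\mathring O_s$. The following observation will ensure this:
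\begin{equation}\label{EAdmissible}
\text{if }u\in E,\ t\geq0,\ a\in A_{K(u)}\text{ and }a+tu\in(0,\infty)^n,\text{ then }u\in\mc U_K.
\end{equation}
Indeed, $u$ vanishes on its level set $\beta(u)$, so $\beta(u)\subseteq\supp a$, and $\beta(u)$ is a face.

\begin{lemma}\label{LTau}
The map
$$
\tau\colon E^\infty\wedge\Sigma^sA_K\longrightarrow S^{s+n}\wedge|K|,\qquad\tau(u,x,a)=c(x,a+u)\wedge\lambda(u),
$$
is a homotopy equivalence.
\end{lemma}

\begin{proof}
Suppose $a+u\in(0,\infty)^n$. Then $a\neq0$, so $a=rz$ with $r>0$ and $z\in|K|$. Let $y=(1-t)u-tz$ with $0\leq t\leq1$. For $i\notin\supp z$ and $j\in\beta(u)$, both $u_i$ and $z_j$ are positive, and so
$$
y_i-y_j=(1-t)u_i+tz_j>0.
$$
Hence $\beta(y)\subseteq\supp z$, and the segment from $u$ to $-z$ lies in $\mc U_K$. By~\eqref{ESection}, $\tau$ is homotopic to the map $c(x,rz+u)\wedge z$.

Now move $z$, in the first factor only, linearly to $z_0=(\frac1n,\ldots,\frac1n)$. The norm of the argument of $c$ does not change, and this argument can lie in $\mathring O_s$ only if $r>0$. So we obtain a homotopy to $c(x,rz_0+u)\wedge z$. The map $(u,r)\mapsto rz_0+u$ is a homeomorphism $E\times(0,\infty)\to(0,\infty)^n$. The last map is therefore an iterated suspension of the quotient $\uS|K|\to\Sigma|K|$, followed by the smash product of an equivalence of spheres with the identity of $|K|$.
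\end{proof}

\begin{proposition}\label{PUniversal}
If $\psi\colon B\to\Sigma^sA_K$ is coherently null, then there is a map $G\colon\Sigma^{n-1}B\to\Sigma^{s+n}\mc M_K$ such that
$$
\Sigma^{s+n}\lambda_K\circ G\simeq\tau\circ\Sigma^{n-1}\psi.
$$
\end{proposition}

\begin{proof}
If $\Psi(u,b)\in\mathring O_s$, then $[n]\in K(u)$, so $u\in\mc M_K$. We may thus define $G(u,b)=c(\Psi(u,b))\wedge u$. Consider the two homotopies
$$
c\bigl(\Psi(u,b)+(0,tu)\bigr)\wedge\lambda(u),\qquad c\bigl(\Psi((1-t)u,b)+(0,u)\bigr)\wedge\lambda(u),
$$
where $0\leq t\leq1$. The norm is additive on $O$, so each argument of $c$ tends to $\infty$ when $\Psi$ does, and also when $u$ does. These arguments are therefore continuous. Since $\Psi((1-t)u,b)\in\Sigma^sA_{K(u)}$ for every $t$, both homotopies are well defined by~\eqref{EAdmissible}. Performed in turn, they lead from $\Sigma^{s+n}\lambda_K\circ G$ to $\tau\circ\Sigma^{n-1}\psi$.
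\end{proof}

\section{The Golod Property}

\subsection{The Co-$H$ Criterion}

We recall the weakly coherent condition of~\cite{BG} in our notation. Let $\triangle$ be the diagonal of $\R^n$, and let $\mc Q_K\subseteq(\R^n-\triangle)_+\wedge O^\infty$ consist of the points $y\wedge a$ with $a\in A_{K(y)}$. Let $j\colon T_+\wedge A_K\to\mc Q_K$ be the inclusion. Put $D=\{u\in E\mid|u|\leq1\}$, and let $\partial\colon D/T\to\Sigma T_+$ be the connecting map. With its coordinate in $\R^n-\triangle$ normalised to lie in $T$, the map $\Phi_K$ of~\cite{BG} is
$$
\Phi_K=\Sigma j\circ(\partial\wedge1)\colon\Sigma^{n-1}A_K\longrightarrow\Sigma\mc Q_K.
$$
The complex $K$ is \emph{weakly coherently homotopy Golod} if $\Phi_{K_I}$ is nullhomotopic for every non-face $I$. For a face the domain is contractible, so there is nothing to require.

\begin{theorem}\label{TMain}
The following are equivalent:
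\begin{itemize}
\item[(a)] $\mc Z_K$ is a co-$H$-space;
\item[(b)] $\lambda_{K_I}$ is stably split for every non-face $I$;
\item[(c)] $K$ is stably coherently homotopy Golod;
\item[(d)] $K$ is weakly coherently homotopy Golod;
\item[(e)] $(C\ul X,\ul X)^K$ is a co-$H$-space for some choice of spheres $X_i$ of positive dimensions;
\item[(f)] $(C\ul X,\ul X)^K\simeq\bigvee_{I\notin K}\hat X^I\wedge A_{K_I}$ whenever the $X_i$ are suspensions of $CW$-complexes.
\end{itemize}
Moreover, (a) and (b) remain equivalent after localisation at any prime.
\end{theorem}

\begin{proof}
The implications (f)$\Rightarrow$(a)$\Rightarrow$(e) are immediate.

(b)$\Rightarrow$(f). The space $\hat X^I$ is an $|I|$-fold suspension, so $1_{\hat X^I}\wedge\uS\lambda_{K_I}$ has a right homotopy inverse by Lemma~\ref{LFreudenthal}. Composing this with the map of Proposition~\ref{PScan} gives $g_I\colon\hat X^I\wedge A_{K_I}\to Z_I$ with $q_Ig_I\simeq1$. By Lemma~\ref{LTriangular}, the sum of the $g_I$ is a homology isomorphism between simply connected $CW$-complexes.

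Conditions (b)--(e) pass to full subcomplexes. In the remaining implications we may therefore take $I=[n]$ and assume that $K$ is not a simplex.

(e)$\Rightarrow$(b). The map $ev$ has a right homotopy inverse by Ganea's theorem, and $\Sigma q$ has one by~\eqref{EBBCG}. So $\Sigma^{n-1}(q\circ ev)$ has one. By Lemma~\ref{LCoherent}(3), Lemma~\ref{LTau} and Proposition~\ref{PUniversal}, so does $\Sigma^{s+n}\lambda_K$.

The last two arguments also apply to $\mc Z_K$ after localisation at $p$. For this note that $\mc Z_K$ is $2$-connected, so that $\Sigma\Omega$ commutes with its localisation.

(b)$\Leftrightarrow$(c). Assuming (b), the identity of $\Sigma^{n-1}A_K$ factors up to homotopy through $\Sigma^{n-1}\uS\lambda_K$, so it is coherently null by Lemma~\ref{LCoherent}. For the converse, apply Proposition~\ref{PUniversal} to the identity.

(b)$\Rightarrow$(d). Take $\Psi$ for the coherently null map $\uS\lambda_K$. Then $u\wedge\Psi(ru,b)$, for $r\in[0,\infty]$, is a nullhomotopy of $j\circ(1\wedge\uS\lambda_K)$. Hence $\Phi_K\circ\Sigma^{n-1}\uS\lambda_K$ is nullhomotopic, and by Lemma~\ref{LFreudenthal} so is $\Phi_K$.

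(d)$\Rightarrow$(b). Form $\mc D=\mc Q_K\cup_j(D_+\wedge A_K)$. Then $\Phi_K$ is the connecting map of the cofibration $\mc Q_K\to\mc D\to\Sigma^{n-1}A_K$, so (d) implies that $\mc D\to\Sigma^{n-1}A_K$ is stably split. Each non-base point of $\mc D$ determines a point $u\in D$ and a label $a\in A_{K(u)}$. For $y\wedge a\in\mc Q_K$, we take $u\in T$ to be obtained from $y$ by diagonal translation and positive scaling. By~\eqref{EAdmissible}, the formula $c(a+tu)\wedge\lambda(u)$, with $t\geq0$, defines a homotopy of maps $\mc D\to\Sigma^n|K|$. At $t=0$ this map lifts through $\Sigma^n\lambda_K$, by $c(a)\wedge u$. For large $t$ it is constant on $\mc Q_K$, and the induced map on $\Sigma^{n-1}A_K$ is the equivalence $\tau$ with $u$ rescaled. So $\lambda_K$ is stably split.
\end{proof}

The first part of the next corollary is known integrally~\cite{BG,IK}. The second is of the same kind as the theorem of~\cite{BG2}.

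\begin{corollary}\label{CThree}
If $\mc Z_K$ is a co-$H$-space, integrally or at $p$, then every $\iota_{I,J}$ is stably nullhomotopic, integrally or at $p$ respectively. Conversely, if $K$ has no three pairwise disjoint non-faces and every $\iota_{I,J}$ is stably nullhomotopic, then $\mc Z_K$ is a co-$H$-space.
\end{corollary}

\begin{proof}
The first statement follows from (b) and Lemma~\ref{LCoherent}(2),(4), applied to $K_{I\cup J}$.

For the second we check (c), say for $I=[n]$. We need a nullhomotopy of $\Sigma^sA_K\to\Sigma^sA_{K(u)}$ depending continuously on $u\in T$. The hyperplanes $u_i=u_j$ triangulate $T$, with one open $(m-2)$-simplex for each ordered partition of $[n]$ into $m\geq2$ blocks. The complex $K(u)$ is constant on each open simplex, and can only shrink on its boundary. For large $s$ we can choose nullhomotopies at the vertices. If $m\geq3$, then some block is a face, so $K(u)$ is a cone and the space of nullhomotopies is contractible. The choice therefore extends over $T$, one skeleton at a time.
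\end{proof}

\subsection{Massey Products}

Let $\mc R=\Lambda[e_1,\ldots,e_n]\otimes\Z[K]$, with $de_i=v_i$, be the Koszul algebra. We use two known facts about it.

First, $\mc R$ is weakly equivalent as a differential graded algebra to the singular cochains of $\mc Z_K$~\cite{Franz}. By~\cite{Adams,EM}, its bar construction therefore computes the cohomology of $\Omega\mc Z_K$ over any ring, and the inclusion of the words of length one induces the cohomology suspension $ev^*$.

Second, $\mc R$ is $\Z^n$-graded, its components of non-squarefree degree are acyclic, and its component of degree $I$ is a shift of the augmented cochain complex $\mc B_I=\tilde C^*(K_I)$~\cite{BP}. Explicitly, write $v_i=t_ie_i$ for new odd variables $t_i$. The component of degree $I$ becomes the exterior face ring of $K_I$ in the $t_i$, multiplied by $\prod_{i\in I}e_i$. The differential is multiplication by $\sum_{i\in I}t_i$, and the product in the $t_i$ is the join $\alpha*\alpha'$ of cochains. Moving all $e_i$ to the right, we identify the component of degree $I$ of the bar construction with a shift of
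$$
\mc T_I=\bigoplus_{(I_1,\ldots,I_m)}\mc B_{I_1}\otimes\cdots\otimes\mc B_{I_m}.
$$
The sum is over ordered partitions of $I$ into non-empty blocks. The differential applies, with Koszul signs, the coboundary $\delta$ to one factor, or the map $\mu(\alpha\otimes\alpha')=(-1)^{\deg\alpha}\alpha*\alpha'$ to two adjacent factors.

\begin{proposition}\label{PHomological}
For a commutative ring $R$ the following are equivalent, and they imply that $K$ is Golod over $R$:
\begin{itemize}
\item[(i)] $\lambda_{K_I}$ is injective on $\tilde H^*(-;R)$ for every non-face $I$;
\item[(ii)] $ev\colon\Sigma\Omega\mc Z_K\to\mc Z_K$ is injective on $\tilde H^*(-;R)$;
\item[(iii)] $\mc B_I\otimes R\to\mc T_I\otimes R$ is injective on cohomology for every $I\neq\emptyset$.
\end{itemize}
\end{proposition}

\begin{proof}
The two facts above give (ii)$\Leftrightarrow$(iii). Assume (i). By Proposition~\ref{PScan} and Lemma~\ref{LTriangular}, some map from a suspension to $\mc Z_K$ is injective on cohomology. It factors through $ev$, which gives (ii). Assume (ii). It then holds for each retract $\mc Z_{K_I}$, for which $q\circ ev$ is injective on cohomology by~\eqref{EBBCG}. Now Lemma~\ref{LCoherent}(3) and Proposition~\ref{PUniversal} give (i).

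Finally, let $(a_{ij})$ be a defining system for an $m$-fold Massey product, with $m\geq2$. A signed sum of the words $[a_{1,k_1}|a_{k_1+1,k_2}|\cdots|a_{k_r+1,m}]$ of length at least two has the value of this system as its boundary. So the value lies in the kernel of $ev^*$.
\end{proof}

For the converse we use a chain level form of Golod's trivial Massey operations~\cite{Golod}. Let $\kk$ be $\Z$, $\Z_{(p)}$ or a field. A \emph{$\kk$-complex} will be a bounded complex of finitely generated free $\kk$-modules. A \emph{trivialisation} of $(I_1,\ldots,I_m)$ over $\kk$ consists of $\kk$-complexes $H_1,\ldots,H_m$ and maps of degree zero
$$
f_{ij}\colon H_i\otimes\cdots\otimes H_j\longrightarrow\mc B_{I_i\cup\cdots\cup I_j}\otimes\kk\qquad(1\leq i\leq j\leq m),
$$
such that each $f_{ii}$ is a quasi-isomorphism and
\begin{equation}\label{ETriv}
f_{ij}d-\delta f_{ij}=\sum_{i\leq k<j}\mu(f_{ik}\otimes f_{k+1,j}).
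\end{equation}
No compatibility between different partitions is required.

\begin{lemma}\label{LTriv}
Suppose that every ordered partition of every non-empty $I$ has either a trivialisation over $\kk$, or a block spanning a contractible subcomplex. Then the conditions of Proposition~\ref{PHomological} hold for every $\kk$-algebra $R$.
\end{lemma}

\begin{proof}
By~\eqref{ETriv}, a trivialisation gives a chain map
$$
\sum f_{1,k_1}\otimes f_{k_1+1,k_2}\otimes\cdots\otimes f_{k_r+1,m}\colon H_1\otimes\cdots\otimes H_m\longrightarrow\mc T_I\otimes\kk,
$$
where the sum is over all divisions of $[m]$ into consecutive intervals. Take one such map for each partition of $I$ that has a trivialisation, using the inclusion of $\mc B_I\otimes\kk$ when $m=1$. Filter the direct sum of their domains by $m$, and $\mc T_I$ by word length. On associated graded complexes we get the maps $f_{11}\otimes\cdots\otimes f_{mm}$, and the summands that are missed are acyclic. The total map is thus a quasi-isomorphism of $\kk$-complexes, hence a homotopy equivalence. So $\mc B_I\otimes\kk\to\mc T_I\otimes\kk$ has a left homotopy inverse, which gives (iii).
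\end{proof}

\begin{lemma}\label{LDetect}
Let $\vartheta\colon H_1\otimes\cdots\otimes H_m\to C$ be a chain map, of any degree, between $\Z_{(p)}$-complexes. Suppose that $\vartheta(x_1\otimes\cdots\otimes x_m)$ is a coboundary in $C/p^r$ for all $r\geq1$ and all cocycles $x_k\in H_k/p^r$. Then $\vartheta$ is nullhomotopic.
\end{lemma}

\begin{proof}
Split each $H_k$ into elementary summands and discard the contractible ones. We may then assume that $H_k$ either has rank one, or has a basis $x,x'$ with $dx=p^rx'$ for some $r\geq1$. If every $H_k$ has rank one, then the class of $\vartheta$ is an element of the finitely generated module $H^*(C)$ that is divisible by all powers of $p$. It is therefore zero.

Otherwise let $r$ be the least exponent that occurs, say in $H_1$, and put $H'=H_2\otimes\cdots\otimes H_m$. Evaluation at $x\in H_1$ is a quasi-isomorphism from $\Hom(H_1,C)$ to a shift of $C/p^r$. So it gives a quasi-isomorphism from $\Hom(H_1\otimes H',C)$ to a shift of $\Hom(H'/p^r,C/p^r)$. By the choice of $r$, each $H_k/p^r$ has zero differential. The class of $\vartheta$ is thus determined by the classes of its values mod $p^r$ on tensor products of basis elements, and these vanish.
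\end{proof}

\begin{proposition}\label{PGolod}
Every ordered partition has a trivialisation over $\kk$ in each of these cases:
\begin{itemize}
\item[(1)] $\kk$ is a field and $K$ is Golod over $\kk$;
\item[(2)] $\kk=\Z_{(p)}$ and $K$ is Golod over $\Z/p^r$ for all $r\geq1$;
\item[(3)] $\kk=\Z_{(p)}$, $K$ is Golod over $\mathbb Q$, and no $H_*(K_I;\Z)$ has $p$-torsion.
\end{itemize}
In particular, $K$ is Golod over a field if and only if $\lambda_{K_I}$ is surjective on homology over that field for every non-face $I$.
\end{proposition}

\begin{proof}
Take $H_k=\mc B_{I_k}\otimes\kk$ and $f_{kk}=1$, and construct $f_{ij}$ by induction on $j-i$. By the equations for shorter intervals and associativity of the join, the right-hand side $\vartheta$ of~\eqref{ETriv} is a chain map of degree one. We must show that it is nullhomotopic.

Take cocycles $x_i,\ldots,x_j$ with coefficients in a $\kk$-algebra $R$. The values on them of the maps already constructed form, up to signs, a defining system with value $\vartheta(x_i\otimes\cdots\otimes x_j)$. This is a coboundary if $K$ is Golod over $R$. Case (1) follows by the K\"unneth theorem, and case (2) by Lemma~\ref{LDetect}. In case (3) the domain and target have free cohomology, so $\vartheta$ is determined up to homotopy by the map it induces on rational cohomology. The last statement follows from (1), Lemma~\ref{LTriv} and Proposition~\ref{PHomological}.
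\end{proof}

\subsection{Large Primes}

It remains to pass from chain maps to stable maps. The connectivity of the Hurewicz map allows this up to dimension $2p-2$. We gain one more dimension because reduced powers vanish on one-dimensional classes of a space.

\begin{lemma}\label{LRealise}
Let $Y$ and $M$ be finite based complexes with $H^i(Y;\Z/p)=0$ for $i\geq2p$. Then every chain map $\tilde C_*(Y;\Z_{(p)})\to\tilde C_*(M;\Z_{(p)})$ is homotopic to one induced by a $p$-local stable map.
\end{lemma}

\begin{proof}
Work with $p$-local spectra. Let $H=H\Z_{(p)}$, and let $\bar H$ be the cofibre of the unit $S^0\to H$. Homotopy classes of chain maps correspond to $[Y,H\wedge M]$, and we must show that each of them lifts to $[Y,M]$. Stably, $M$ is a wedge of its components and copies of $S^0$. The claim holds for $M=S^0$, since $\tilde H^0(Y)$ is spanned by based maps $Y\to S^0$. So assume that $M$ is connected.

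The first non-zero homotopy group of $\bar H$ is $\Z/p$, in degree $2p-2$. Its fundamental class $\bar\xi$ can be chosen to pull back to $\mc P^1\xi$, where $\xi$ generates $H^0(H;\Z/p)$ and $\mc P^1$ means $Sq^2$ if $p=2$. So $\bar H\wedge M$ is $(2p-2)$-connected, with $\pi_{2p-1}=H_1(M;\Z/p)$. By universal coefficients, $H^i(Y;G)=0$ for all $i\geq2p$ and all $\Z_{(p)}$-modules $G$. A map $Y\to\bar H\wedge M$ is therefore null if it kills $\bar\xi\times x$ for all $x\in H^1(M;\Z/p)$.

We have $\mc P^1x=0$, and $Sq^1\xi=0$ if $p=2$. By the Cartan formula, $\bar\xi\times x$ pulls back to $\mc P^1(\xi\times x)$ on $H\wedge M$. Under any map $Y\to H\wedge M$ this becomes $\mc P^1$ of a one-dimensional class of the space $Y$, which is zero. So the composite $Y\to H\wedge M\to\bar H\wedge M$ is null, as required.
\end{proof}

\begin{theorem}\label{TPrimes}
Suppose that $\dim K<2p$, or more generally that $H^i(K_I;\Z/p)=0$ for all $I$ and all $i\geq2p$. Then $\mc Z_K$ is a co-$H$-space at $p$ if and only if $K$ is Golod over $\Z/p^r$ for all $r\geq1$.

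If in addition no $H_*(K_I;\Z)$ has $p$-torsion, then $\mc Z_K$ is a wedge of spheres at $p$ if and only if $K$ is Golod over $\mathbb Q$.
\end{theorem}

\begin{proof}
If $\mc Z_K$ is a co-$H$-space at $p$, then $K$ is Golod over every $\Z_{(p)}$-algebra, by Theorem~\ref{TMain} and Proposition~\ref{PHomological}.

Conversely, assume either Golod hypothesis, and let $I$ be a non-face. By Proposition~\ref{PGolod} and Lemma~\ref{LTriv}, $\lambda_{K_I}$ is injective on cohomology mod $p^r$ for all $r$. Let $C$ be a $\Z_{(p)}$-complex representing the homotopy fibre of the map induced by $\lambda_{K_I}$ on reduced cochains. Then $C\to\tilde C^*(K_I;\Z_{(p)})$ is zero on cohomology mod $p^r$ for all $r$, so it is nullhomotopic by Lemma~\ref{LDetect}. Dualising, $\lambda_{K_I}$ has a right homotopy inverse on $p$-local chains. Lemma~\ref{LRealise} realises this inverse by a stable map $\theta$. The composite $\lambda_{K_I}\theta$ is a homology isomorphism, hence a $p$-local stable equivalence. So $\lambda_{K_I}$ is stably split at $p$, and Theorem~\ref{TMain} applies. Its proof gives $\mc Z_K\simeq\bigvee_{I\notin K}\Sigma^{|I|+1}|K_I|$ at $p$.

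If there is no $p$-torsion, then Lemma~\ref{LRealise} also gives a $p$-local stable equivalence from $|K_I|$ to a wedge of spheres. As in Lemma~\ref{LFreudenthal}, it desuspends to $\Sigma^{|I|+1}|K_I|$.
\end{proof}

\begin{corollary}
If $\dim K\leq3$, then $\mc Z_K$ is a co-$H$-space if and only if $K$ is Golod over $\Z/p^r$ for all primes $p$ and all $r\geq1$, if and only if $K$ is Golod over all rings.
\end{corollary}

\begin{proof}
Under the second condition, each $\lambda_{K_I}$ is stably split at every prime. Consider the homomorphism $\{|K_I|,\mc M_{K_I}\}\to\{|K_I|,|K_I|\}$ between groups of stable maps. The class of the identity in its cokernel vanishes at every prime, so it is zero. This is condition (b) of Theorem~\ref{TMain}, which in turn implies Golodness over all rings by Proposition~\ref{PHomological}.
\end{proof}

\subsection{Examples}

Following an idea of Iriye and Yano~\cite{IY}, we arrange for one of the maps $\iota_{I,J}$ to be a suspension of a prescribed map. Our construction differs from theirs, and it keeps control of the dimension.

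Call a complex $Q$ \emph{tight} if, for every non-empty set $J$ of vertices, $\tilde H^*(Q_J;\Z)$ is free and the restriction $\tilde H^*(Q;\Z)\to\tilde H^*(Q_J;\Z)$ is onto. The boundary of a simplex is tight. So is the $9$-vertex triangulation $Q$ of $\mathbb CP^2$~\cite{KB}, in which any three vertices span a face. To see this, note that each $Q_J$ is simply connected, so $H^1(Q_J)=0$ and $H^2(Q_J)$ is free. If $J$ has non-empty complement $J'$, then $H^i(Q,Q_J)\cong H_{4-i}(Q_{J'})$ by duality. It follows that $H^2(Q)\to H^2(Q_J)$ is onto and that $H^3(Q_J)=H^4(Q_J)=0$.

Let $\phi\colon P\to Q$ be a simplicial map, and let $V$ be the vertex set of $P$. Take two new vertices $v,w$ and put
$$
\tilde Q=\{\sigma\subseteq V\mid\phi(\sigma)\in Q\}\supseteq P,\qquad K_\phi=(v*P)\cup(w*\tilde Q).
$$
For $J\subseteq V$, the map $\tilde Q_J\to Q_{\phi(J)}$ is a homotopy equivalence, since any section on vertices is an inverse up to contiguity.

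Tight complexes are Golod by a theorem of Iriye and Kishimoto~\cite{IK4}. We need the following relative form of this.

\begin{proposition}\label{PExample}
Suppose that $Q$ is tight and that $\phi$ is zero on reduced integral cohomology. Then $K_\phi$ satisfies the conditions of Proposition~\ref{PHomological} for every ring.
\end{proposition}

\begin{proof}
Write $K=K_\phi$. We apply Lemma~\ref{LTriv} over $\Z$ to an ordered partition $(I_1,\ldots,I_m)$ of $I$. A block containing $w$ but not $v$ spans a cone. If there is no such block, then there is an index $l$ with $I_k\subseteq V$ for all $k\neq l$.

For $k\neq l$, let $H_k$ be the free group $\tilde H^*(\tilde Q_{I_k})$ with zero differential. Each basis element is the restriction of a class on $\tilde Q$ pulled back from $Q$. As $\phi^*=0$, we can represent that class by a cocycle on $\tilde Q$ which vanishes on $P$. Extend it by zero to $K$. In this way the elements of $H_k$ become cochains on $K$ whose coboundaries are supported on simplices containing $w$.

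Let $H_l=C^*(K_{I_l},L)$, where $L$ is the cone $K_{I_l-\{v\}}$ if $w\in I_l$, and is a vertex otherwise. Extend its elements by zero as well. When $w\in I_l$, they are supported on simplices containing $v$.

Order $I$ so that $I_1<\cdots<I_m$, and use the corresponding cup product on $C^*(K_I)$. For $k\geq l$, let $\chi_k$ be the $0$-cochain equal to $1$ on $I_1\cup\cdots\cup I_k$ and to $0$ elsewhere. For $k<l$, let it be $0$ on $I_1\cup\cdots\cup I_k$ and $-1$ elsewhere. Define $f_{ij}(x_i\otimes\cdots\otimes x_j)$ to be the restriction of
$$
x_i\smile\chi_i\smile x_{i+1}\smile\cdots\smile\chi_{j-1}\smile x_j
$$
to $K_{I_i\cup\cdots\cup I_j}$. Each $f_{kk}$ is a quasi-isomorphism. The Leibniz rule gives three kinds of terms in $\delta f_{ij}$.
\begin{itemize}
\item A term with $\delta x_k$, $k\neq l$, is supported on simplices containing $w$. If $w\in I_i\cup\cdots\cup I_j$, then $x_l$ is also a factor, so these simplices contain $v$. Since $\{v,w\}\notin K$, the term is zero.
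\item The factors $\chi_{l-1}$ and $\chi_l$, or the restriction when $l$ is $i$ or $j$, ensure that the cochain in position $l$ is evaluated only on simplices of $K_{I_l}$. So the term with $\delta x_l$ gives $f_{ij}d$.
\item The cochain $\delta\chi_k$ is $-1$ on edges from $I_1\cup\cdots\cup I_k$ to its complement, and is zero on other edges. So the term with $\delta\chi_k$ gives $-\mu(f_{ik}\otimes f_{k+1,j})$.
\end{itemize}
This proves~\eqref{ETriv}.
\end{proof}

\begin{lemma}\label{LSkeleton}
If $K$ satisfies the conditions of Proposition~\ref{PHomological} for $R$, then so does its $d$-skeleton $L$, for every $d\geq1$.
\end{lemma}

\begin{proof}
We check (i). Full subcomplexes of $L$ are skeleta of full subcomplexes of $K$, so we may take $I=[n]$. Suppose that $x\in\tilde H^i(L;R)$, $i\leq d$, and $\lambda_L^*x=0$. Let $\sigma$ be a $(d+1)$-simplex of $K$. Adding the other particles at distinct points on the far right defines a map $\mc M_{\partial\sigma}\to\mc M_L$ that commutes with $\lambda$. So $x$ vanishes on $\partial\sigma$ by Example~\ref{EBoundary}. Hence $x$ extends to a class $\tilde x\in\tilde H^i(K;R)$.

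If $K$ is a simplex, then $\tilde x=0$. Otherwise $\lambda_L$ and the restriction of $\lambda_K$ are linearly homotopic in $|K|$, since their supports are initial segments. So $\lambda_K^*\tilde x$ vanishes on $\mc M_L$. But $\mc M_L$ is obtained from $\mc M_K$ by removing linear subspaces of codimension $d+1$. The inclusion is therefore $d$-connected, and is injective on $H^i$. Thus $\lambda_K^*\tilde x=0$, and $\tilde x=0$.
\end{proof}

\begin{theorem}\label{TSharp}
Let $d=2p$ if $p\in\{2,3\}$, and $d=2p+1$ for any other prime $p$. There is a $d$-dimensional complex $K$, Golod over all rings, such that $\mc Z_K$ is not a co-$H$-space at $p$.
\end{theorem}

\begin{proof}
Take the Hopf map $S^3\to S^2$ if $p=2$, the Hopf map $S^5\to\mathbb CP^2$ if $p=3$, and $\alpha_1\colon S^{2p}\to S^3$ otherwise. Each is zero on reduced cohomology. Each is stably essential at $p$, because $\mc P^1$ joins the bottom and top cells of its cofibre. The targets have tight triangulations $Q$. Let $\phi\colon P\to Q$ be a simplicial approximation, with $P$ a triangulation of $S^{d-1}$, and let $K$ be the $d$-skeleton of $K_\phi$.

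By Proposition~\ref{PExample} and Lemma~\ref{LSkeleton}, $K$ is Golod over all rings. It contains $S^0*P$, where $S^0=K_{\{v,w\}}$. The composite
$$
|S^0*P|\longrightarrow|K|\xrightarrow{\ \iota_{\{v,w\},V}\ }|S^0*K_V|\longrightarrow|S^0*Q|
$$
is the suspension of $\phi$. So $\iota_{\{v,w\},V}$ is stably essential at $p$, and Corollary~\ref{CThree} applies.
\end{proof}

\begin{theorem}\label{TUnstable}
For every $s\geq0$ there is a complex $K$ such that $\mc Z_K$ is a co-$H$-space, but some $\Sigma^s\uS\iota_{I,J}$ is essential. Such a complex is weakly coherently homotopy Golod, but not coherently homotopy Golod.
\end{theorem}

\begin{proof}
The Whitehead square of the identity of $S^N$ has trivial suspension. It is non-zero for $N\neq1,3,7$~\cite{Adams2}, and it is a $k$-fold suspension if $S^N$ has $k$ independent vector fields~\cite{James}. Taking $N=2^j-1$ with $j$ large, we obtain a stably trivial map $g$ between spheres with $\Sigma^{s+3}g$ essential. Represent it by a simplicial map $g\colon P_0\to\partial\Delta^r$. Let $\Delta$ be the full simplex on the vertices of $P_0$, let $o$ be a new vertex, and extend $g$ to
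$$
\phi\colon P=\Delta\cup(o*P_0)\longrightarrow Q=\Delta^r\cup(o*\partial\Delta^r)=\partial\Delta^{r+1}.
$$
Up to homotopy equivalence, $\phi$ is the suspension of $g$. Put $K=K_\phi$.

Every minimal non-face of $K$ other than $\{v,w\}$ contains $o$, so no three non-faces are pairwise disjoint. Let $I,J$ be disjoint and non-empty, say with $o\notin I$. Then $K_I$ is contractible unless $I=\{v,w\}$. In that case $K_J=\tilde Q_J$ is contractible unless $\tilde Q_J\to Q$ is onto, and hence a homotopy equivalence. The inclusion of $S^0*P_J$ in $K_{I\cup J}=(v*P_J)\cup(w*\tilde Q_J)$ is also a homotopy equivalence. So either the target of $\iota_{I,J}$ is contractible, or $\iota_{I,J}$ is equivalent to the suspension of $\phi|_{P_J}$. In both cases $\iota_{I,J}$ is stably trivial, and $\mc Z_K$ is a co-$H$-space by Corollary~\ref{CThree}.

For $I=\{v,w\}$ and $J=V$, the map $\Sigma^s\uS\iota_{I,J}$ is equivalent to $\Sigma^{s+3}g$, which is essential. The last statement follows from Theorem~\ref{TMain} and Lemma~\ref{LCoherent}(2).
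\end{proof}

By~\cite{IK}, triviality of the fat wedge filtration of $(D^1,S^0)^K$ forces the maps $\iota_{I,J}$ to be nullhomotopic. So for these complexes the fat wedge filtration of $\mc Z_K$ is trivial, while that of $(D^1,S^0)^K$ is not.

\begin{question}
Let $p\geq5$, and let $K$ be a $2p$-dimensional complex that is Golod over all rings. Is $\mc Z_K$ a co-$H$-space at $p$?
\end{question}

The proof of Theorem~\ref{TSharp} would give a negative answer if $\mathbb CP^{p-1}$ were a homotopy retract of some tight complex.

\end{document}
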